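\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}\medskip}
\newcommand{\proof}{\noindent\textbf{\emph{Proof:}}~}
\newcommand{\proofof}[1]{\noindent\textbf{\emph{Proof of #1:}}~}

\begin{document}

\title{Perfect matchings in uniform hypergraphs\\
from fractional ones, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Alon,
Frankl, Huang, R\"odl, Ruci\'nski and Sudakov which expresses the asymptotic
minimum degree threshold for perfect matchings in uniform hypergraphs through
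its fractional counterpart. We build the matching greedily, drawing each edge
from an arbitrary perfect fractional matching of the vertices not yet covered.
The normalized degrees then form submartingales, so Azuma's inequality shows
that the process runs almost to the end. Neither the nibble nor a regularity
lemma is needed.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called edges, of a
finite vertex set $V$. A \emph{matching} is a family of pairwise disjoint
edges, and it is \emph{perfect} if it covers $V$. A \emph{perfect fractional
matching} is a function $w:H\to[0,1]$ with $\sum_{e\ni v}w(e)=1$ for every
vertex $v$. Summing over the vertices shows that its total weight is $|V|/k$.
We write $H[U]$ for the $k$-graph induced on $U\subseteq V$. The degree
$\deg_H(D)$ of a set $D$ counts the edges containing $D$, and $\delta_d(H)$ is
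the least degree of a $d$-element set.

\begin{defin}\rm
Let $1\le d\le k-1$. The threshold $f_d(k,n)$ is the least integer $m$ such
that every $n$-vertex $k$-graph with $\delta_d(H)\ge m$ has a perfect
fractional matching. For $n$ divisible by $k$, the threshold $m_d(k,n)$ is
defined in the same way with perfect matchings.
\end{defin}

Throughout, $k$ and $d$ are fixed and $n\to\infty$. The study of $m_d(k,n)$
begins with Dirac's theorem \cite{dirac}, which settles the case of graphs.
R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs} found $m_{k-1}(k,n)$ for large
$n$. The asymptotics for $d\ge k/2$ are due to Pikhurko \cite{pikh}, and those
for $k=3$, $d=1$ to H\`an, Person and Schacht \cite{hps}.

There are two well-known lower bounds. First, $m_d(k,n)\ge f_d(k,n)$, because
the indicator of a perfect matching is a perfect fractional matching. Second,
fix a set $A$ of odd size with $\big||A|-n/2\big|\le1$, and take as edges all
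$k$-sets meeting $A$ in an even number of vertices. No matching covers $A$.
Every $(k-1)$-set lies in at least $n/2-k$ edges, so every $d$-set lies in at
least $\binom{n-d}{k-d-1}(n/2-k)/(k-d)$ edges. Hence
\begin{equation}\label{lower}
m_d(k,n)\ge\max\left\{f_d(k,n),\ \left(\tfrac12-o(1)\right)\binom{n-d}{k-d}\right\}.
\end{equation}
The main theorem of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov
\cite[Theorem 1.1]{six} says that \eqref{lower} is asymptotically tight.

\begin{theorem}[\cite{six}]\label{main}
Let $1\le d\le k-1$, and suppose that $f_d(k,n)\sim c^*\binom{n-d}{k-d}$ for
some $c^*>0$. Then
$$m_d(k,n)\sim\max\left\{c^*,\tfrac12\right\}\binom{n-d}{k-d}.$$
\end{theorem}

The constant $c^*$ was computed in \cite{six} for $k-d\le4$. It is now known in
all cases, through the link with Feige's conjecture (see \cite{fj}) and the
proofs of that conjecture in \cite{fu,nw}, which build on \cite{vt}.
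Milojevi\'c and Sudakov \cite[Theorem 1]{ms} give a short elementary proof that
every $n$-vertex $k$-graph with
$$\delta_d(H)>\left\{1-\left(\frac{k-1}k\right)^{k-d}\right\}\frac{n^{k-d}}{(k-d)!}$$
has a perfect fractional matching. The $k$-sets meeting a fixed set of
$\lceil n/k\rceil-1$ vertices show that this constant is best possible.
Theorem \ref{main} therefore has the following known consequence, which
contains all the values of $m_d(k,n)$ obtained in \cite{six}.

\begin{cor}\label{all}
For all $1\le d\le k-1$,
$$m_d(k,n)\sim\max\left\{\frac12,\ 1-\left(\frac{k-1}k\right)^{k-d}\right\}\binom{n-d}{k-d}.$$
\end{cor}

For the passage from fractional to integer matchings, the note \cite{ms} refers
the reader to \cite{six}. Our purpose is to make this passage elementary too.
Its difficult part is to find an almost perfect matching. In \cite{six} this is
done by extracting a nearly regular subhypergraph with small pair degrees, in
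two rounds of random sampling, and applying the nibble theorem of Frankl and
R\"odl \cite{fr}. One can instead average the fractional matchings of small
induced subhypergraphs before applying a theorem of the same type (as in
\cite{km}), or use weak hypergraph regularity (as in \cite{clz}). The general
tiling theorem of Lang \cite{lang} offers another route, through blow-ups of
small subhypergraphs.

We replace these tools by one observation. An edge drawn at random from
\emph{any} perfect fractional matching contains every vertex with the same
probability. By the union bound, deleting its vertices does not decrease any
suitably normalized degree in expectation. So the degree condition survives,
and we can draw the next edge from a new perfect fractional matching.

The closest earlier argument that we know of is the random greedy process of
Kwan, Safavi and Wang \cite{ksw}, who follow Cuckler and Kahn \cite{ck} and use
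it to count perfect matchings. Their process is guided by one fixed fractional
matching with evenly spread weights, whose construction relies on perfect
matchings already being known to exist. Choosing the fractional matching afresh
at each step is what lets us drop every assumption on the weights. Our
submartingale is modelled on Serfling's martingale for sampling without
replacement \cite{serf}. The last few vertices are covered by the absorbing
method of \cite{rrs}, with a symmetric form of the absorbers of \cite{hps}.
That step is standard, and we prove the weak version that we need.

Section \ref{greedy} analyses the greedy process. In Section \ref{complete} we
construct the absorbers and deduce Theorem \ref{main}, and Section
\ref{remarks} collects some remarks. The proof uses none of the results quoted
above.

\section{Almost perfect matchings and degree submartingales}\label{greedy}

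In this section we find a matching which misses only $O(\ln^2n)$ vertices. Our
one tool is the one-sided form of Azuma's inequality \cite{azuma}. We recall
its proof for completeness.

\begin{lemma}[Azuma's inequality]\label{azuma}
Let $Z_0,\dots,Z_t$ be a submartingale, that is, each $Z_i-Z_{i-1}$ has
nonnegative expectation given the past. If always $|Z_i-Z_{i-1}|\le a_i$, where
the $a_i$ are positive constants, then for every $\lambda>0$,
$$\PP(Z_t\le Z_0-\lambda)\le\exp\Big(-\frac{\lambda^2}{2\sum_ia_i^2}\Big).$$
\end{lemma}

\proof
For $\theta>0$ and $|x|\le a$, convexity gives
$e^{-\theta x}\le\cosh(\theta a)-\frac xa\sinh(\theta a)$. Since
$\cosh y\le e^{y^2/2}$, conditioning step by step yields
$\EE e^{-\theta(Z_t-Z_0)}\le e^{\theta^2\sum a_i^2/2}$. Now apply Markov's
inequality with $\theta=\lambda/\sum a_i^2$.
\qed

\begin{lemma}\label{almost}
Let $c$ be a constant with $f_d(k,m)\le(c+o(1))\binom{m-d}{k-d}$ as
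$m\to\infty$. Let $\eps>0$, and let $n$ be sufficiently large and divisible by
$k$. Then every $n$-vertex $k$-graph $H$ with
$\delta_d(H)\ge(c+\eps)\binom{n-d}{k-d}$ has a matching covering all but
$k\lceil\ln^2n\rceil$ vertices.
\end{lemma}

\proof
Put $l=k-d$ and $s=\lceil\ln^2n\rceil$. We construct sets
$V=U_{n/k}\supset U_{n/k-1}\supset\cdots$ with $|U_j|=kj$. Given $U_j$, stop if
$j=s$ or if $H[U_j]$ has no perfect fractional matching. Otherwise take any
such matching $w$, whose total weight is $j$, choose one edge $e$ with
probability $w(e)/j$, and set $U_{j-1}=U_j\setminus e$. Given the past,
\begin{equation}\label{uniform}
\PP(v\in e)=1/j\qquad\mbox{for every }v\in U_j.
\end{equation}
The chosen edges are disjoint, so it suffices to show that some run of the
process reaches $j=s$.

Fix a $d$-set $D\subseteq V$. Let $g_j$ be the number of $l$-sets
$T\subseteq U_j$ with $D\cup T\in H$, and put
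$$X_j=\frac{g_j}{B_j},\qquad\mbox{where}\quad B_j=k^l\binom jl.$$
If the process stops early, keep $X_j$ constant from then on. The normalization
is chosen so that
$$B_{j-1}=\Big(1-\frac lj\Big)B_j\qquad\mbox{and}\qquad
B_j\sim\binom{kj}l\sim\binom{kj-d}l\quad\mbox{as }j\to\infty.$$

Consider a step from $U_j$ to $U_{j-1}$, and let $Y=g_j-g_{j-1}$ be the number
of the sets $T$ which meet $e$. Then
\begin{equation}\label{step}
X_{j-1}-X_j=\frac{(l/j)g_j-Y}{B_{j-1}}.
\end{equation}
By \eqref{uniform}, each $T$ meets $e$ with probability at most $l/j$. Hence,
given the past, $\EE Y\le(l/j)g_j$, and $X_{n/k},X_{n/k-1},\dots,X_s$ is a
submartingale. Moreover, both terms in the numerator of \eqref{step} lie
between $0$ and $k\binom{kj-1}{l-1}=(l/j)\binom{kj}l$. As $j>s$ is large and
$l<k$, this gives
$$|X_{j-1}-X_j|\le(1+o(1))\,l/j\le k/j.$$
Since $\sum_{j>s}j^{-2}\le1/s$, Lemma \ref{azuma} yields
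\begin{equation}\label{tail}
\PP\big(X_s\le X_{n/k}-\eps/2\big)\le e^{-\eps^2s/(8k^2)}=o(n^{-d}).
\end{equation}

There are at most $n^d$ sets $D$, and each has $X_{n/k}\ge c+\eps-o(1)$. Thus,
with probability $1-o(1)$, all of them have $X_s\ge c+\eps/2-o(1)$. Take such a
run, and let $U_j$ be its last set, so that $j\ge s$ and $X_s=g_j/B_j$. For
$D\subseteq U_j$ the number $g_j$ is the degree of $D$ in $H[U_j]$. Therefore
$$\delta_d(H[U_j])\ge\big(c+\eps/2-o(1)\big)\binom{kj-d}{k-d}\ge f_d(k,kj),$$
and $H[U_j]$ has a perfect fractional matching. The process can only have
stopped because $j=s$.
\qed

\begin{remark}\rm
No bound on the pair weights $\sum_{e\ni u,v}w(e)$ was needed. If $w$ tends to
remove several vertices of a set $T$ together, this only lowers the probability
that $T$ is hit. For a lower bound on the degrees, that is the favourable
direction.
\end{remark}

\section{Completing almost perfect matchings to perfect ones}\label{complete}

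In this section we prove Theorem \ref{main}. It remains to deal with the
vertices missed by Lemma \ref{almost}. There are so few of them that the
following weak form of the absorbing lemma of \cite{hps} is enough, and it
follows from a union bound.

\begin{lemma}\label{absorb}
Let $\eps>0$, let $n$ be sufficiently large, and put $s=\lceil\ln^2n\rceil$.
Every $n$-vertex $k$-graph $H$ with
$\delta_d(H)\ge(\frac12+\eps)\binom{n-d}{k-d}$ has a set $A$ of at most
$k^2s^2$ vertices, with $|A|$ divisible by $k$, such that $H[A\cup W]$ has a
perfect matching whenever $W\subseteq V\setminus A$ has size at most $ks$ and
divisible by $k$.
\end{lemma}

\proof
All random vertices below are uniform in $V$ and independent. Any given vertex
forms an edge with $k-1$ random vertices with probability at least
$(1+\eps)/2$. Indeed, with probability $1-o(1)$ it forms a $d$-set with the
first $d-1$ of them, and the other $k-d$ then complete an edge with probability
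at least $(k-d)!\,\delta_d(H)/n^{k-d}\ge\frac12+\eps-o(1)$. It follows that
\begin{enumerate}
\item[(i)] $k$ random vertices form an edge with probability at least $1/2$;
\item[(ii)] for any $u,v\in V$, with probability at least $\eps$ the same $k-1$
random vertices form an edge both with $u$ and with $v$.
\end{enumerate}

Say that a $k\times k$ array of vertices \emph{absorbs} the tuple
$(v_1,\dots,v_k)$ if its first column is an edge and, for every $i$, its $i$-th
row is an edge and remains one when its first entry is replaced by $v_i$. Apply
(i) to the first column, condition on that column, and apply (ii) to each row.
We see that a random array absorbs a given tuple with probability at least
$\beta=\eps^k/2$.

Now take $s$ batches, each consisting of $s$ random arrays. The probability
that two of the $k^2s^2$ entries coincide is at most $k^4s^4/n=o(1)$. The
probability that for some tuple some batch contains no absorbing array is at
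most $n^ks(1-\beta)^s=o(1)$. Fix an outcome in which neither happens. The rows
which are edges form a matching $M$. Let $A$ be its vertex set.

Given $W$, split it into at most $s$ tuples of $k$ vertices. For the $t$-th
tuple $(v_1,\dots,v_k)$, take an array in the $t$-th batch which absorbs it.
All $k$ rows of this array belong to $M$. Replace them by the first column and
the $k$ modified rows. These $k+1$ edges are disjoint and cover exactly the
array and $v_1,\dots,v_k$. Doing this for every tuple turns $M$ into a perfect
matching of $H[A\cup W]$.
\qed

\proofof{Theorem \ref{main}}
Put $c=\max\{c^*,\frac12\}$. The lower bound is \eqref{lower}. For the upper
bound, fix $\eps>0$, let $n$ be large and divisible by $k$, and let $H$ be an
$n$-vertex $k$-graph with $\delta_d(H)\ge(c+2\eps)\binom{n-d}{k-d}$. We find a
perfect matching in three steps.
\begin{enumerate}
\item Take the set $A$ of Lemma \ref{absorb}, and let $H'=H[V\setminus A]$. Its
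order $n'$ is divisible by $k$. Since $|A|=o(n)$,
$$\delta_d(H')\ge\delta_d(H)-|A|\,n^{k-d-1}\ge(c+\eps)\binom{n'-d}{k-d}.$$
\item By Lemma \ref{almost}, some matching of $H'$ covers all of
$V\setminus A$ except for a set $W$ of size
$k\lceil\ln^2n'\rceil\le k\lceil\ln^2n\rceil$.
\item By the choice of $A$, the $k$-graph $H[A\cup W]$ has a perfect matching.
\end{enumerate}
The matchings from Steps 2 and 3 together form a perfect matching of $H$. Thus
$m_d(k,n)\le(c+2\eps)\binom{n-d}{k-d}+1$ for every $\eps>0$ and all large $n$
divisible by $k$.
\qed

\section{Concluding Remarks}\label{remarks}

\begin{itemize}
\item The existence of the limit $c^*$ is not needed for the upper bound, which
holds with $c^*=\limsup f_d(k,n)/\binom{n-d}{k-d}$. The barrier $1/2$ enters
only in Lemma \ref{absorb}. In Lemma \ref{almost}, the bound \eqref{tail} is
already $o(n^{-d})$ for $s=\lceil C\ln n\rceil$ with $C>8dk^2/\eps^2$, so the
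process can be run until $O(\ln n)$ vertices remain.

\item Both random constructions succeed with probability $1-o(1)$, and each
step of the greedy process solves one linear program. The proof is therefore
also a randomized polynomial time algorithm for finding the perfect matching.

\item Our argument does not reprove the Frankl--R\"odl theorem. It uses the fact
that a degree condition supplies a new perfect fractional matching at every
step, and sparse hypergraphs need not have such a supply. It would be
interesting to know whether a similar process can shorten the proofs of
Dirac-type theorems for Hamilton cycles, where consecutive edges have to
overlap.
\end{itemize}

\end{document}
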